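\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\usepackage{natbib}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of the diameter bounds for Tukey's median set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How far apart can two deepest points of a sample be? For Gaussian data, Minsker and Shen bounded the diameter of the set of Tukey's medians, and of the depth regions around it, using a strong approximation of the empirical process. We give a short proof of their theorem that needs no coupling and treats all dimensions at once. It also gives a better rate: the points whose depth is within $\eps$ of the maximum form a set of diameter $O_P(\eps+n^{-1}\log n)$. The proof bounds the diameter by the product of a spacing of order statistics and a scale-invariant condition number, which is controlled by weak convergence alone.
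\end{abstract}
\maketitle

\section{Introduction}

Halfspace depth \citep{tukey,donoho} ranks the points of $\R^d$ by how central they are in a data set. If $P_n$ is the empirical measure of $X_1,\ldots,X_n\in\R^d$, the depth of $z$ is
\[
D_n(z)=\min_{\|v\|=1}P_n\{x:\ \dotp xv\geq\dotp zv\}.
\]
Let $\wh d_n=\max_z D_n(z)$, and define the \emph{central regions}
\[
R_n(\eps)=\{z\in\R^d:\ D_n(z)\geq \wh d_n-\eps\},\qquad \eps\geq0.
\]
These sets are convex. The smallest one, $R_n(0)$, is Tukey's median set, and its barycenter is Tukey's median. The size of $R_n(\eps)$ measures both the ambiguity in the choice of a deepest point and its sensitivity to outliers.

The limiting law of Tukey's median was studied by \citet{nolan}, \citet{baihe} and \citet{masse}. The diameter of the central regions was taken up by \citet{ms}. Their main result on this question, Theorem 2.2 there, states that for a sample from $N(\mu,I_d)$,
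\begin{enumerate}
\item[(i)] $\diam R_n(\eps_n)\leq n^{-1/2}+O_P\big(\eps_n\vee n^{-\frac12-\frac1{2(d-1)}}\log^{3/2}n\big)$ if $d\geq3$;
\item[(ii)] $\diam R_n(\eps_n)=o_P(n^{-1/2})$ if $d\geq 3$ and $\eps_n=o(n^{-1/2})$;
\item[(iii)] $\diam R_n(\eps_n)=O_P\big(\eps_n\vee n^{-3/4}\log^{1/2}n\big)$ if $d=2$.
\end{enumerate}
Here $\eps_n\in[0,1/2)$ has to stay away from $1/2$, see Remark \ref{rem:half}. Their proof, the only one we know of, couples the empirical process with a Gaussian one through a theorem of \citet{kolt}. Verifying the hypotheses of that theorem takes a dyadic partition of the surface of a cube, density estimates and Ball's slicing theorem. The proof also uses Talagrand's inequality, imports from \citet{masse} the uniqueness of the maximizer of the limiting process, and ends with a separate argument for each of the three claims.

In this paper, we derive (i)--(iii) from one stronger bound, Theorem \ref{th:diameter}, and use none of these ingredients. The outside results we need are four textbook facts, listed in Section \ref{sec:notation}. In particular, the one property of the limiting process that we use is proved here (Lemma \ref{lem:gauss}).

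Several ideas come from earlier work. Depth regions were described through directional quantiles by \citet{kong}, and \citet{brunel} analyzed them as semi-infinite linear programs. We linearize the quantiles in the manner of \citet{bahadur}. The study of the directions that are active at the maximizer, and the exclusion of antipodal pairs among them, appear in \citet{nolan}, \citet{masse} and \citet{ms}. The $\lambda$-minima of Appendix \ref{app:gauss} are discrete versions of the contact points of Lipschitz minorants \citep{abramson}. We count them by summing over the location of an extremum, an idea familiar from \citet{molchan}, and the sum turns out to be the Wills functional of \citet{vitale}.

\subsection{Notation and standard facts}\label{sec:notation}

The dimension $d\geq2$ is fixed. We write $\|\cdot\|$ for the Euclidean and operator norms, $S$ for the unit sphere of $\R^d$, and $C(S)$ for the continuous functions on $S$ with the uniform norm. The function $\rho(u,v)=\frac2\pi\arccos\dotp uv\in[0,2]$ is a metric on $S$. The standard normal distribution function and density are $\Phi$ and $\phi$. The notation $\xi_n=O_P(1)$ means that $\limsup_n\Prob(|\xi_n|>L)\to0$ as $L\to\infty$. In the first two facts, the sample is drawn from $P=N(0,I_d)$.

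\smallskip
\noindent\textbf{(F1)} \emph{Donsker's theorem for halfspaces} \citep[Chapter 2]{vdvw}. Let $\nu_n(v,t)=\sqrt n\,(P_n-P)\{x:\dotp xv\geq t\}$. Then $\sup_{v,t}|\nu_n(v,t)|=O_P(1)$, and $\sup_{v,|t|\leq t_n}|\nu_n(v,t)-\nu_n(v,0)|=o_P(1)$ whenever $t_n\to0$. Moreover, $2\nu_n(\cdot,0)$ converges weakly, in the uniform norm, to a centered Gaussian process $G$ on $S$ with continuous paths and
\[
\E\, G(u)G(v)=1-\rho(u,v).
\]
This process is odd, its law is rotation invariant, and $M:=\E\max_S G$ is finite.

\smallskip
\noindent\textbf{(F2)} \emph{The relative Vapnik--Chervonenkis inequality} \citep[Theorem 5.1]{bbl}. If a class of sets picks out at most $\Gamma$ subsets of any $2n$ points, then with probability at least $1-\alpha$ all its members satisfy $P(A)-P_n(A)\leq2\sqrt{P(A)\log(4\Gamma/\alpha)/n}$. For the slabs $\{x:a<\dotp xv<b\}$, Sauer's lemma gives $\Gamma\leq(2n+1)^{2(d+1)}$. Hence, with probability at least $1-1/n$,
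\begin{equation}\label{eq:slab}
P(A)\leq 2P_n(A)+C_d\frac{\log n}{n}\quad\text{for all slabs }A.
\end{equation}

\noindent\textbf{(F3)} \emph{Gaussian concentration} \citep[Theorem 5.5]{blm}. If $Y$ is a centered Gaussian vector with unit variances, then $\E\exp(\lambda\max_aY_a)\leq\exp(\lambda\,\E\max_aY_a+\lambda^2/2)$ for $\lambda\geq0$.

\smallskip
\noindent\textbf{(F4)} \emph{Slepian's inequality} \citep{slepian}. If $Y,Y'$ are centered Gaussian vectors with the same variances and $\E Y_aY_b\leq\E Y'_aY'_b$ for all $a,b$, then $\Prob(\max_aY_a\leq\lambda)\leq\Prob(\max_aY'_a\leq\lambda)$ for all $\lambda$.

\section{Main results}

\subsection{Contamination-free framework}

Besides (i)--(iii), \citet[Theorem 2.1]{ms} prove the following bound for equivariant estimators. Its original proof is already short, and it plays no role in the diameter bounds. For completeness, Appendix \ref{app:affine} gives a version of that proof which avoids concentration on the sphere.

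\begin{theorem}[Minsker and Shen]\label{th:affine}
Let $X_j=\mu+\Sigma^{1/2}Z_j$, where $\Sigma$ is positive definite and $Z_1,\ldots,Z_n$ are i.i.d.\ and spherically symmetric. Let $\widetilde\mu_n$ be an affine equivariant estimator such that $\|\Sigma^{-1/2}(\widetilde\mu_n-\mu)\|\leq r$ with probability at least $1-p$. Then for every $t>0$, with probability at least $1-p-e^{-t}$,
\[
\|\widetilde\mu_n-\mu\|\leq\frac{r}{\sqrt d}\left(\sqrt{\tr\Sigma}+\sqrt{2t\|\Sigma\|}\right).
\]
\end{theorem}

\subsection{Central regions and adversarial contamination}

The next theorem is the main result of the paper.

\begin{theorem}\label{th:diameter}
Let $d\geq2$ and $\eps_0\in(0,1/2)$, and let $X_1,\ldots,X_n$ be independent with distribution $N(\mu,I_d)$. Then
\[
\sup_{0\leq\eps\leq\eps_0}\frac{\diam R_n(\eps)}{\eps+n^{-1}\log n}=O_P(1).
\]
\end{theorem}

Claims (i)--(iii) follow at once, because $n^{-1}\log n=o(n^{-3/4})$ and $\frac12+\frac1{2(d-1)}\leq\frac34$ for $d\geq3$. The term $n^{-1/2}$ in (i) is not needed.

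\begin{remark}\label{rem:half}
\citet{ms} state (i) and (iii) for $\eps_n\in[0,1/2)$. This must be read as $\sup_n\eps_n<1/2$, since both claims fail otherwise. Indeed, $D_n(z)\to1-\Phi(\|z-\mu\|)$ uniformly in probability. If $\eps_n\to1/2$ along a subsequence, then along it $R_n(\eps_n)$ contains any given ball with probability tending to one.
\end{remark}

\begin{corollary}[Tukey's median set]\label{cor:set}
For every $d\geq2$, $\diam R_n(0)=O_P(n^{-1}\log n)$.
\end{corollary}

\begin{corollary}[Effect of contamination]
Let $X_1,\ldots,X_n$ be drawn from $N(\mu,\Sigma)$ with $\Sigma$ non-singular. Let $Y_1,\ldots,Y_n$ be obtained by changing at most $n\eps_n$ of these points, where $\sup_n\eps_n<1/4$. Then Tukey's medians of the two samples satisfy
\[
\|\wh\mu_n^Y-\wh\mu_n^X\|=\|\Sigma\|^{1/2}\,O_P(\eps_n+n^{-1}\log n).
\]
\end{corollary}
\begin{proof}
We argue as in \citet{ms}. The two depth functions differ by at most $\eps_n$, so both medians lie in the region $R_n(2\eps_n)$ of the first sample. This region is the image under $z\mapsto\mu+\Sigma^{1/2}z$ of the corresponding region of a standard normal sample.
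\end{proof}

\subsection{Proof of Theorem \ref{th:diameter}}

\textbf{Overview of the proof.} A central region is the solution set of linear inequalities whose right-hand sides are order statistics. Consider the first depth level at which these inequalities have no solution. Relaxing them by $s$ produces a set of diameter at most $\Lambda s$, where $\Lambda$ is a condition number. The rate comes entirely from $s$, which is a spacing of order statistics. The number $\Lambda$ is unchanged by centering and rescaling, so weak convergence is enough to keep it bounded.

For $f\in C(S)$ and $z\in\R^d$, let
\[
W_f(z)=\min_{v\in S}\{f(v)-\dotp zv\},
\]
and let $\mathcal U_f(z)$ be the set of directions $v$ that attain the minimum. The function $W_f$ is continuous, $W_f(0)=\min f$ and $W_f(z)\leq\max f-\|z\|$. So $W_f$ attains its maximum, and every maximizer has norm at most $2\|f\|_\infty$. Define
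\[
\Lambda(f)=\sup_{s>0}\frac1s\diam\{z:\ W_f(z)\geq\max W_f-s\}\in[0,\infty].
\]
Since $W_{af+b}(az)=aW_f(z)+b$, we have
\begin{equation}\label{eq:invariance}
\Lambda(af+b)=\Lambda(f)\qquad\text{for all }a>0,\ b\in\R.
\end{equation}
Call $f$ \emph{non-degenerate} if, for every $z$, each subset of $\mathcal U_f(z)$ with at most $d$ elements is linearly independent.

\begin{lemma}\label{lem:stable}
If $f$ is non-degenerate, then $\Lambda$ is bounded on a neighborhood of $f$ in $C(S)$.
\end{lemma}
\begin{proof}
Suppose instead that $f_n\to f$ and $\Lambda(f_n)\to\infty$. Let $z_n$ maximize $W_{f_n}$. The convex hull of the compact set $\mathcal U_{f_n}(z_n)$ contains $0$. Otherwise, some $e$ would satisfy $\dotp ev<0$ on this set, and a small step from $z_n$ in the direction $e$ would increase $W_{f_n}$. By Carath\'eodory's theorem, $\sum_{i=0}^da_{n,i}v_{n,i}=0$ for some $v_{n,i}\in\mathcal U_{f_n}(z_n)$ and weights $a_{n,i}\geq0$ that sum to one. Pass to a subsequence along which $z_n\to z_*$, $v_{n,i}\to v_i$ and $a_{n,i}\to a_i$. Then $v_i\in\mathcal U_f(z_*)$ and $\sum_ia_iv_i=0$.

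By non-degeneracy, this relation involves $d+1$ distinct vectors, all with positive weights, and these vectors span $\R^d$. Therefore $\max_i\dotp e{v_i}>0$ for every $e\in S$. By compactness, there is $c>0$ such that $\max_i\dotp e{v_{n,i}}\geq c$ for all $e\in S$ and all large $n$. For such $n$ and every $z$,
\[
W_{f_n}(z)\leq\min_i\{f_n(v_{n,i})-\dotp z{v_{n,i}}\}=W_{f_n}(z_n)-\max_i\dotp{z-z_n}{v_{n,i}}\leq\max W_{f_n}-c\|z-z_n\|.
\]
Thus $\Lambda(f_n)\leq2/c$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:gauss}
The process $G$ is almost surely non-degenerate.
\end{lemma}

\noindent The proof is in Appendix \ref{app:gauss}. We now deduce the theorem, assuming as we may that $\mu=0$ and $n\geq2$.

\smallskip
\noindent\textbf{Step 1: order statistics.} Let $q_j(v)$ be the $j$-th largest of $\dotp{X_1}v,\ldots,\dotp{X_n}v$. Then $q_j\in C(S)$, and by the definition of depth,
\begin{equation}\label{eq:level}
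D_n(z)\geq j/n\iff\dotp zv\leq q_j(v)\ \text{ for all }v\in S\iff W_{q_j}(z)\geq0.
\end{equation}
Almost surely, no hyperplane contains more than $d$ sample points, so the halfspace $\{x:\dotp xv\geq q_j(v)\}$ contains between $j$ and $j+d-1$ of them. Hence, uniformly in $j$ and $v$,
\begin{equation}\label{eq:quantile}
\Phi(q_j(v))=1-\frac jn+\frac{\nu_n(v,q_j(v))}{\sqrt n}+O\Big(\frac1n\Big).
\end{equation}
Let $k=n\wh d_n+1$ be the first level that no point attains. Almost surely $k\leq n$, since the sample points are distinct. Also $|D_n(z)-1+\Phi(\|z\|)|\leq n^{-1/2}\sup|\nu_n|$ for all $z$, so (F1) gives $k/n=1/2+O_P(n^{-1/2})$.

\smallskip
\noindent\textbf{Step 2: the condition number.} By \eqref{eq:quantile}, $\|q_k\|_\infty=O_P(n^{-1/2})$. Expanding $\Phi$ at $0$ in \eqref{eq:quantile} and using (F1), we get
\[
f_n:=2\sqrt n\,\Big(\phi(0)\,q_k+\frac kn-\frac12\Big)=2\nu_n(\cdot,0)+o_P(1)
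\]
uniformly on $S$. So $f_n$ converges weakly to $G$ in $C(S)$. Let $\mathcal A_L$ be the interior of $\{f:\Lambda(f)\leq L\}$. Lemmas \ref{lem:stable} and \ref{lem:gauss} show that $\Prob(G\in\mathcal A_L)\to1$ as $L\to\infty$. By the portmanteau theorem, $\liminf_n\Prob(f_n\in\mathcal A_L)\geq\Prob(G\in\mathcal A_L)$. Together with \eqref{eq:invariance}, this gives
\[
\Lambda(q_k)=\Lambda(f_n)=O_P(1).
\]

\noindent\textbf{Step 3: the spacing.} For $\eps\in[0,\eps_0]$, put $l=k-1-\lfloor n\eps\rfloor$, so that $R_n(\eps)=\{z:D_n(z)\geq l/n\}$. Fix $b>0$ with $\Phi(b)>1/2+\eps_0$. We have $l/n\geq1/2-\eps_0-o_P(1)$. By \eqref{eq:quantile}, with probability tending to one,
\[
l\geq1\quad\text{and}\quad-b\leq q_k(v)\leq q_l(v)\leq b\qquad\text{for all }\eps\in[0,\eps_0],\ v\in S.
\]
We work on this event and assume that \eqref{eq:slab} holds as well. The slab $\{x:q_k(v)<\dotp xv<q_l(v)\}$ contains at most $k-l-1\leq n\eps$ sample points, and its Gaussian measure is at least $\phi(b)(q_l(v)-q_k(v))$. By \eqref{eq:slab},
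\[
\max_{v\in S}\,(q_l(v)-q_k(v))\leq s:=\frac{2\eps+C_d\,n^{-1}\log n}{\phi(b)}.
\]
No point has depth $k/n$ or more, so $\max W_{q_k}<0$ by \eqref{eq:level}. Consequently, every $z\in R_n(\eps)$ satisfies
\[
W_{q_k}(z)\geq W_{q_l}(z)-s\geq-s\geq\max W_{q_k}-s.
\]
It follows that $\diam R_n(\eps)\leq\Lambda(q_k)\,s$ for all $\eps\in[0,\eps_0]$, and Step 2 completes the proof. \qed

\section{Discussion}

\citet[Section 4]{ms} conjectured that, up to logarithmic factors, $\diam R_n(0)$ has order $n^{-3/4}$ for $d=2$ and $n^{-\frac12-\frac1{2(d-1)}}$ for $d\geq3$. Corollary \ref{cor:set} shows that it is smaller in every dimension. Their lower bound (Corollary 3.1 there) shows that the order $\eps_n$ in Theorem \ref{th:diameter} is exact when $n\eps_n/\log n\to\infty$. The logarithm enters our proof only through \eqref{eq:slab}, and we do not know whether it can be removed.

Lemmas \ref{lem:stable} and \ref{lem:gauss} give $\Lambda(G)<\infty$ almost surely. Thus, in every dimension, $W_G$ has a unique maximizer and decays at least linearly away from it. This is not a purely geometric fact: for every $d\geq3$ there are smooth odd functions on $S$ whose only minimizers are three coplanar vectors summing to zero \citep{jiao}. Like (i)--(iii), our bound is asymptotic, and we do not track how its constant depends on $d$.

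\appendix

\section{Proof of Theorem \ref{th:affine}}\label{app:affine}

As \citet{ms} observe, equivariance makes the law of $Y=\Sigma^{-1/2}(\widetilde\mu_n-\mu)$ rotation invariant. So $\|\widetilde\mu_n-\mu\|$ has the law of $\|Y\|\,\|\Sigma^{1/2}U\|$, where $U$ is uniform on $S$ and independent of $Y$. A standard normal vector can be written as $g=\|g\|U$ with independent factors, and $\E\|g\|^2=d$. For $0<2s\|\Sigma\|<1$, Jensen's inequality and the usual estimate for Gaussian quadratic forms \citep[cf.][]{laurent} give
\[
\E e^{sd\|\Sigma^{1/2}U\|^2}\leq\E e^{s\|\Sigma^{1/2}g\|^2}=\det(I_d-2s\Sigma)^{-1/2}\leq\exp\Big(\frac{s\tr\Sigma}{1-2s\|\Sigma\|}\Big).
\]
Take $x=\sqrt{\tr\Sigma}+\sqrt{2t\|\Sigma\|}$, and choose $s$ so that $1-2s\|\Sigma\|=\sqrt{\tr\Sigma}/x$. Markov's inequality yields $\Prob(\sqrt d\,\|\Sigma^{1/2}U\|>x)\leq e^{-t}$, and a union bound finishes the proof. \qed

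\section{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}

Given a finite set $V\subset S$ and $\lambda\geq0$, call $v\in V$ a \emph{$\lambda$-minimum of $V$} if
\[
G(v)\leq G(u)+\lambda\rho(u,v)\quad\text{for all }u\in V,
\]
and let $p(v,V,\lambda)$ be the probability of this event. We show that there are few $\lambda$-minima, and that separated ones behave as if they were independent.

\begin{lemma}\label{lem:count}
$\sum_{v\in V}p(v,V,\lambda)\leq e^{M\lambda}$.
\end{lemma}
\begin{proof}
The point $v$ is a $\lambda$-minimum exactly when it minimizes $G-\lambda(1-\rho(\cdot,v))$ over $V$. Since $1-\rho$ is the covariance of $G$, this shifted vector has the law of $G$ under the weight $e^{-\lambda G(v)-\lambda^2/2}$. Hence
\[
p(v,V,\lambda)=\E\Big[e^{-\lambda G(v)-\lambda^2/2};\ G(v)=\min_VG\Big].
\]
Ties have probability zero, because $\E(G(u)-G(v))^2=2\rho(u,v)>0$ for $u\neq v$. The sum therefore equals $\E\exp(\lambda\max_V(-G)-\lambda^2/2)$, and (F3) applies.
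\end{proof}

Call $(v_1,\ldots,v_m)\in S^m$ \emph{$\delta$-separated} if $\delta<\rho(v_i,v_j)<2-\delta$ for all $i\neq j$. Let $\zeta$ denote a standard normal variable.

\begin{lemma}\label{lem:decouple}
For each $\delta\in(0,1)$ there is $B>0$ such that, for all finite sets $V_i\subset S$ and all $\delta$-separated $(v_1,\ldots,v_m)$ with $v_i\in V_i$,
\[
\Prob(v_i\text{ is a $\lambda$-minimum of }V_i\text{ for every }i)\leq2^m\,\E\prod_{i=1}^mp(v_i,V_i,\lambda+B|\zeta|).
\]
\end{lemma}
\begin{proof}
For $u\in V_i\setminus\{v_i\}$, let $Y_i(u)=(G(v_i)-G(u))/\rho(u,v_i)$. The event in question is $\{\max_{i,u}Y_i(u)\leq\lambda\}$. For $i\neq j$, write $a=\rho(u,v_i)$ and $b=\rho(u',v_j)$. Then $\E Y_i(u)Y_j(u')=\Delta/(ab)$, where
\[
\Delta=\rho(v_i,u')+\rho(u,v_j)-\rho(v_i,v_j)-\rho(u,u').
\]
If $\max(a,b)\geq\delta/3$, the triangle inequality gives $\Delta\leq2\min(a,b)\leq6ab/\delta$. Otherwise, the product of the geodesic arcs $[v_i,u]$ and $[v_j,u']$ lies in the compact set $\{\delta/3\leq\rho\leq2-\delta/3\}$, near which $\rho$ is smooth. Up to sign, $\Delta$ is the integral of a mixed second derivative of $\rho$ over this product, so $\Delta\leq C(\delta)ab$. In both cases $\E Y_i(u)Y_j(u')\leq B^2$ for some $B=B(\delta)$.

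Let $Y_1',\ldots,Y_m'$ be independent, with $Y_i'$ distributed as $Y_i$. Let $\zeta,\zeta_1,\ldots,\zeta_m$ be standard normal, independent of each other and of everything else. Compare the vectors $(Y_i(u)+B\zeta_i)_{i,u}$ and $(Y_i'(u)+B\zeta)_{i,u}$. Their covariances agree within each block $i$. Across blocks, they are at most $B^2$ for the first vector and equal to $B^2$ for the second. Restricting to the event that all $\zeta_i\leq0$ and then applying (F4), we obtain
\[
2^{-m}\,\Prob\Big(\max_{i,u}Y_i(u)\leq\lambda\Big)\leq\Prob\Big(\max_{i,u}\{Y_i(u)+B\zeta_i\}\leq\lambda\Big)\leq\Prob\Big(\max_{i,u}Y_i'(u)\leq\lambda+B|\zeta|\Big).
\]
It remains to condition on $\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
If $\mathcal U_G(z)$ contains an antipodal pair, then the odd function $G-\dotp z\cdot$ has minimum zero, so it vanishes identically and $G$ is linear. This has probability zero: for orthonormal $e_1,e_2$, the variable $G(e_1)+G(e_2)-\sqrt2\,G\big((e_1+e_2)/\sqrt2\big)$ has variance $4-2\sqrt2>0$. When $d=2$, this already proves the lemma.

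In general, fix $m\leq d$, $\delta\in(0,1)$ and $\lambda\geq1$. Let $F$ be the event that, for some $z$ with $2\|z\|+1\leq\lambda$, the set $\mathcal U_G(z)$ contains a $\delta$-separated, linearly dependent tuple $(v_1,\ldots,v_m)$. (By compactness, $F$ corresponds to an $F_\sigma$ subset of $C(S)$.) Since we can take a countable union over $m,\delta,\lambda$, it suffices to show that $\Prob(F)=0$.

Let $O_\eta\subset S^m$ be the open set of $\delta$-separated tuples whose Gram determinant is less than $\eta$, and let $\sigma$ be the uniform probability measure on $S^m$. As $m\leq d$, we have $\sigma(O_\eta)\to0$ when $\eta\downarrow0$. Take finite $1/N$-nets $V_N$ of $S$, and uniform random rotations $Q_1,\ldots,Q_m$, independent of each other and of $G$. Let $T_N$ be the event that some $(w_1,\ldots,w_m)\in O_\eta$ has each $w_i$ a $\lambda$-minimum of $Q_iV_N$.

For fixed $x_1,\ldots,x_m\in V_N$, the tuple $(Q_1x_1,\ldots,Q_mx_m)$ has law $\sigma$, and $p(Q_ix_i,Q_iV_N,\cdot)=p(x_i,V_N,\cdot)$ by rotation invariance. A union bound, Lemma \ref{lem:decouple} applied conditionally on the rotations, and Lemma \ref{lem:count} give
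\begin{equation}\label{eq:union}
\Prob(T_N)\leq\sigma(O_\eta)\,2^m\,\E\Big(\sum_{x\in V_N}p(x,V_N,\lambda+B|\zeta|)\Big)^m\leq\sigma(O_\eta)\,2^m\,\E e^{mM(\lambda+B|\zeta|)}.
\end{equation}
The last expectation is finite and depends on neither $N$ nor $\eta$.

Now suppose that $F$ occurs, with $z$ and $v_1,\ldots,v_m$ as above. The continuous function
\[
u\mapsto G(u)-\dotp zu+\rho(u,v_i)
\]
has $v_i$ as its unique minimizer on $S$. So a minimizer $w_{i,N}$ over $Q_iV_N$ converges to $v_i$ as $N\to\infty$. The function $-\dotp z\cdot+\rho(\cdot,v_i)$ is $(2\|z\|+1)$-Lipschitz with respect to $\rho$, so $w_{i,N}$ is a $\lambda$-minimum of $Q_iV_N$. Since $O_\eta$ is open and contains $(v_1,\ldots,v_m)$, the event $T_N$ occurs for all large $N$. By Fatou's lemma, $\Prob(F)\leq\liminf_N\Prob(T_N)$. Letting $\eta\downarrow0$ in \eqref{eq:union} gives $\Prob(F)=0$.
\end{proof}

\begin{thebibliography}{99}

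\bibitem[Abramson and Evans(2014)]{abramson}
Abramson, J. and Evans, S.~N. (2014). Lipschitz minorants of Brownian motion and L\'evy processes. \emph{Probab. Theory Related Fields}, 158:809--857.

\bibitem[Bahadur(1966)]{bahadur}
Bahadur, R.~R. (1966). A note on quantiles in large samples. \emph{Ann. Math. Statist.}, 37:577--580.

\bibitem[Bai and He(1999)]{baihe}
Bai, Z.-D. and He, X. (1999). Asymptotic distributions of the maximal depth estimators for regression and multivariate location. \emph{Ann. Statist.}, 27:1616--1637.

\bibitem[Boucheron et~al.(2005)]{bbl}
Boucheron, S., Bousquet, O., and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.}, 9:323--375.

\bibitem[Boucheron et~al.(2013)]{blm}
Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Brunel(2019)]{brunel}
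Brunel, V.-E. (2019). Concentration of the empirical level sets of Tukey's halfspace depth. \emph{Probab. Theory Related Fields}, 173:1165--1196.

\bibitem[Donoho and Gasko(1992)]{donoho}
Donoho, D.~L. and Gasko, M. (1992). Breakdown properties of location estimates based on halfspace depth and projected outlyingness. \emph{Ann. Statist.}, 20:1803--1827.

\bibitem[Jiao and Zhu(2026)]{jiao}
Jiao, X. and Zhu, H. (2026). Barycentric cuts at maximal depth and a five-cut theorem. arXiv:2608.01721.

\bibitem[Koltchinskii(1994)]{kolt}
Koltchinskii, V.~I. (1994). Koml\'os--Major--Tusn\'ady approximation for the general empirical process and Haar expansions of classes of functions. \emph{J. Theoret. Probab.}, 7:73--118.

\bibitem[Kong and Mizera(2012)]{kong}
Kong, L. and Mizera, I. (2012). Quantile tomography: using quantiles with multivariate data. \emph{Statist. Sinica}, 22:1589--1610.

\bibitem[Laurent and Massart(2000)]{laurent}
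Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.}, 28:1302--1338.

\bibitem[Mass\'e(2002)]{masse}
Mass\'e, J.-C. (2002). Asymptotics for the Tukey median. \emph{J. Multivariate Anal.}, 81:286--300.

\bibitem[Minsker and Shen(2024)]{ms}
Minsker, S. and Shen, Y. (2024). Improved performance guarantees for Tukey's median. arXiv:2410.00219.

\bibitem[Molchan(1999)]{molchan}
Molchan, G.~M. (1999). Maximum of a fractional Brownian motion: probabilities of small values. \emph{Comm. Math. Phys.}, 205:97--111.

\bibitem[Nolan(1999)]{nolan}
Nolan, D. (1999). On min-max majority and deepest points. \emph{Statist. Probab. Lett.}, 43:325--333.

\bibitem[Slepian(1962)]{slepian}
Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.}, 41:463--501.

\bibitem[Tukey(1975)]{tukey}
Tukey, J.~W. (1975). Mathematics and the picturing of data. In \emph{Proceedings of the International Congress of Mathematicians (Vancouver, 1974)}, volume 2, pages 523--531.

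\bibitem[van der Vaart and Wellner(1996)]{vdvw}
van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem[Vitale(1996)]{vitale}
Vitale, R.~A. (1996). The Wills functional and Gaussian processes. \emph{Ann. Probab.}, 24:2172--2178.

\end{thebibliography}

\end{document}
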